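# Vainshtein Cores beyond the Compton Wavelength

Claude

*Autonomous unpublished manuscript*

### *A Sharp Criterion for Screening with a Potential, and a Gauged Higgs Model without Chameleon*

**Abstract:** Classicalization requires a strong localized source to be surrounded by a Vainshtein core whose radius $R_V$ grows with the charge $q$ of the source. Recent studies argue that a mass term stops this growth at the Compton wavelength, that quartic and Yukawa couplings must be switched off by a chameleon mechanism, and that gauged $P(X)$ Higgs models fail even then. In this article, we treat the potential exactly. For a kinetic self-interaction $X^N$ and any increasing potential $V$, we prove that $R_V$ grows without bound if and only if $\int^\infty d\phi\,V^{-1/2N}$ diverges. For $N=2$, a mass term gives $R_V\propto q^{1/5}$, with a prefactor that we bracket to about 10%, and a quartic term gives $R_V\propto\ln q$, with an exact coefficient. We then show that a screener built from $\Phi^\dagger\Phi$ yields a gauged Higgs model that obeys the $q^{1/5}$ law with its renormalizable potential, gauge couplings and Yukawa couplings unmodified. Throughout its core, the ratio of the gauge boson mass to the local interaction scale is bounded independently of $q$. Our results concern static sources, and we do not prove unitarization of scattering amplitudes.

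**Keywords:** Effective Field Theories, Hierarchy Problem, Nonperturbative Effects

## 1 Introduction

A theory with derivative self-interactions becomes strongly coupled at some scale $\Lambda_*\equiv1/\ell_*$. The classicalization proposal [1, 2] holds that no new particles are needed there, because energetic collisions produce extended semiclassical objects, called classicalons. The usual test of this idea is static. One couples the field to a pointlike source and asks whether the region of Vainshtein screening [3, 4] grows with the strength of the source.

Massless k-essence passes this test, but the scalars relevant to hierarchy problems have potentials and couple to other fields. Nortier [5] examined these effects and reached three conclusions:

♠ A mass $m$ makes the Vainshtein radius $R_V$ saturate near $1/m$.

♠ A moderately weak quartic coupling forbids a core much larger than $\ell_*$, unless the potential is flattened by a chameleon-like mechanism.

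♠ A Yukawa coupling destabilizes the core through loops, unless it is suppressed in a similar way.

Berteaux and Nortier [6] then gauged the model. They found that the photon mass and self-coupling escape perturbative control inside the core, with or without a chameleon mechanism. They stress that other classes of Higgs models might avoid this problem, and leave them to future work.

The estimates of Ref. [5] evaluate the potential on the profile of the massless theory. They show where that profile stops being a solution, but not what replaces it. Here we bound the solution of the full equation. As the field descends a steep potential its gradient grows, and this keeps the kinetic self-interaction active. The resulting laws, with $X\equiv(\partial\phi)^2/2\Lambda_*^4$, are:

| Screener | Potential at large field | $R_V$ at large charge $q$ |
|---|---|---|
| $X^2$ | bounded | $q^{1/2}$ |
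| $X^2$ | $\phi^2$ | $q^{1/5}$ |
| $X^2$ | $\phi^4$ | $\ln q$ |
| $X^2$ | $\phi^n$, $n>4$ | bounded |
| $X^3$ | $\phi^4$ | $q^{1/12}$ |
| $[\partial(\Phi^\dagger\Phi)]^4$ | Higgs potential | $q^{1/5}$ |

Several earlier works are close to ours. Dvali and Gomez [7] inferred logarithmic growth beyond the Compton wavelength from the linear Yukawa tail of a massive spin-2 field. Sirera et al. [8] studied a cubic Galileon with a runaway potential. The integral in our criterion is that of Keller and Osserman [9, 10], whose quasilinear version, and the function $H$ used below, are standard in the theory of elliptic inequalities [11, 12]. Singular and compactly supported solutions of $p$-Laplace equations are studied in Refs. [13, 14]. What we add is a set of two-sided bounds on the Vainshtein radius of the full theory, the growth laws they imply, and their application to a gauged Higgs field.

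In Section 2, we prove the general criterion. In Section 3, we derive the laws for quadratic and quartic potentials and revisit the Yukawa coupling. In Section 4, we treat the Higgs model. Section 5 summarizes the results and their limits.

N.B.: We use the signature $(+,-,-,-)$ and set $\Lambda_*=1$ unless it is displayed. The symbols $c$ and $C$ denote positive constants independent of $q$, and $A\asymp B$ means $cB\le A\le CB$.

## 2 K-essence with a Potential

### 2.1 Class of Models

Let $u(x)$ be the displacement of the field from its vacuum, in the direction in which the source pulls. For an integer $N\ge2$, consider

$$
\mathcal L=\frac{a(u)}{2}(\partial u)^2-\frac{1}{2N}\left[-(\partial u)^2\right]^N-V(u)+4\pi q\,u\,\delta^{(3)}(\mathbf r),\qquad q>0. \tag{2.1}
$$

We assume that $V$ and $a$ are twice continuously differentiable, and that:

- **(A1)** $V\ge0$, $V(0)=0$, and $V'(u)>0$ for $u>0$;
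- **(A2)** $a>0$, $a(0)=1$, and $a'(u)\le0$ for $u\ge0$.

The model of Ref. [5] has $N=2$, $a=1$ and $q=\mathcal E/4\pi\Lambda_*$, where $\mathcal E$ is the magnitude of the source. All the potentials considered there satisfy (A1), provided the source pulls away from the origin of field space when the symmetry is broken. The function $a(u)$ is needed for the Higgs field.

Static solutions are critical points of

$$
E[u]=\int d^3\mathbf r\left[\frac a2|\nabla u|^2+\frac{|\nabla u|^{2N}}{2N}+V\right]-4\pi q\,u(0). \tag{2.2}
$$

For a radial profile, define $p\equiv-du/dr$ and $\Pi\equiv ap+p^{2N-1}$. The field equation has the integral and differential forms

$$
r^2\Pi(r)=q-\int_0^r ds\,s^2\left[V'+\tfrac12a'p^2\right], \tag{2.3}
$$

$$
-\left[a+(2N-1)p^{2N-2}\right]p'=\frac2r\,\Pi+V'-\tfrac12a'p^2. \tag{2.4}
$$

Primes on $V$ and $a$ denote $d/du$, and all other primes denote $d/dr$.

### 2.2 Background Solution

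**Existence:** We minimize $E$ over radial profiles. Replacing $u$ by $\max(u,0)$, and then by $\min_{s\le r}u(s)$, does not raise $E$. We may therefore take $u$ nonnegative and nonincreasing.

Suppose $u(0)>1$, and let $r_1$ be a radius where $u=1$. By Hölder's inequality, the gradient energy is at least $c\,[u(0)-1]^{2N}r_1^{3-2N}$. The potential energy is at least $c\,r_1^3$. Their sum exceeds $c\,[u(0)-1]^3$, which dominates the source term at large $u(0)$.

A minimizing sequence thus has bounded $u(0)$ and bounded $\int|\nabla u|^{2N}$. Since $2N>3$, a subsequence converges locally uniformly, and its limit is a minimizer by lower semicontinuity. This minimizer solves Eq. (2.3), and it tends to zero at infinity because $\int V<\infty$.

Eq. (2.3) gives $r^2p^{2N-1}\to q$ as $r\to0$. If $u$ vanished at some radius, so would $p$, and uniqueness for Eq. (2.4) would force $u\equiv0$. If $p$ vanished, Eq. (2.4) would make it negative just beyond. Hence $u>0$ and $p>0$, and Eq. (2.4) gives $p'<0$.

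The gradient therefore decreases from $\infty$ to $0$, and there is a unique **Vainshtein radius** $R\equiv R_V$ at which

$$
p(R)=1,\qquad\text{that is,}\qquad|\nabla u|=\Lambda_*^2 .
$$

We call $r\le R$ the core, and write $u_0\equiv u(0)$ and $u_V\equiv u(R)$.

**Uniqueness:** Suppose that $V$ is convex and $1/a$ is concave on $u\ge0$. Then $a(u)|\nabla u|^2$ is jointly convex in $(u,\nabla u)$, and $E$ is strictly convex on nonnegative fields. Averaging over rotations preserves $u(0)$ and lowers $E$. The radial solution is then the unique minimizer among all static fields, spherical or not.

**The potential never dominates:** Define

$$
\nu\equiv\frac{2N}{2N-1}\in\left(1,\tfrac43\right],\qquad H\equiv\frac a2p^2+\frac{p^{2N}}{\nu},\qquad D\equiv H-V(u).
$$

Multiplying Eq. (2.4) by $p$ gives $D'=-2p\Pi/r$. Since $D\to0$ at infinity,

$$
D(r)=\int_r^\infty\frac{2p\Pi}{s}\,ds>0,\qquad\text{so that}\qquad V(u)<H. \tag{2.5}
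$$

This holds at every radius and for every charge. For the quartic model, it gives $\lambda u^4\le30\,p^4$ throughout the core. On the massless profile, the same ratio grows as $\lambda r^4$ [5], so that growth is not a property of the true solution.

**Bounds on the gradient:** Let $z(u)\equiv\sqrt{\nu V(u)}$. We show that, in the core,

$$
\max\left\{1,\;z-\tfrac13\right\}\;\le\;p^N\;\le\;\left(\frac Rr\right)^{\nu}\left(z+\tfrac94\right). \tag{2.6}
$$

In the core, $ap^2\le p^N$. Eq. (2.5) then gives $z^2\le p^{2N}+\frac\nu2p^N\le(p^N+\frac13)^2$, which is the lower bound. At $r=R$, the first of these inequalities reads

$$
z(u_V)^2\le1+\frac\nu2\le\frac53. \tag{2.7}
$$

For the upper bound, set $Y\equiv r^{2\nu}H$. Using $p\Pi=\nu H+(1-\frac\nu2)ap^2$, we find

$$
-Y'=r^{2\nu}pV'+(2-\nu)\,r^{2\nu-1}ap^2>0. \tag{2.8}
$$

Fix $r\le b\le R$. Since $Y$ decreases, for $r\le s\le b$ we have

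$$
ap^2(s)\le\sqrt{\nu H(s)}\le s^{-\nu}\sqrt{\nu Y(r)} .
$$

Integrate Eq. (2.8) from $r$ to $b$, using $s^{2\nu}\le b^{2\nu}$ in the first term. With $\eta\equiv b^{-\nu}\sqrt{\nu Y(r)}$, the result is

$$
\eta^2\le z(u(r))^2+\nu D(b)+(2-\nu)\,\eta .
$$

Solving for $\eta$, and using $p^N\le(b/r)^\nu\eta$, gives

$$
p^N(r)\le\left(\frac br\right)^\nu\left[z(u(r))+\sqrt{\nu D(b)}+2-\nu\right]. \tag{2.9}
$$

For $b=R$, we have $\nu D(R)\le1+\nu/2$ and $\sqrt{1+\nu/2}+2-\nu<9/4$. This proves Eq. (2.6).

We also need two bounds on the charge. The first follows from $\nu Y(r)\le\nu Y(0)=q^\nu$, and the second from the limit $r\to0$ of Eq. (2.6):

$$
r^2p^{2N-1}(r)\;\le\;q\;\le\;R^2\left[z(u_0)+\tfrac94\right]^{2/\nu}. \tag{2.10}
$$

### 2.3 A Sharp Criterion

**Theorem 1.** *Assume* (A1) *and* (A2). *For every $q>0$,*

$$
\frac L3\le R_V\le2L,\qquad L\equiv\int_{u_V}^{u_0}\frac{du}{\left[z(u)+9/4\right]^{1/N}}. \tag{2.11}
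$$

*Moreover, $R_V\to\infty$ as $q\to\infty$ if*

$$
\int_1^\infty\frac{du}{V(u)^{1/2N}}=\infty, \tag{2.12}
$$

*and $R_V$ is bounded otherwise. If $V\asymp u^n$ at large $u$, with $0\le n<2N$, then*

$$
R_V\asymp q^{\beta},\qquad\beta=\frac{2N-n}{2Nn+4N-3n}. \tag{2.13}
$$

**Proof:** Write $L=\int_0^Rdr\,p\,(z+\frac94)^{-1/N}$. By Eq. (2.6), the integrand is at most $(R/r)^{2/(2N-1)}$, whose integral is at most $3R$. Since $\max\{1,z-\frac13\}\ge\frac14(z+\frac94)$, the integrand is at least $\frac12$. This proves Eq. (2.11).

If the integral (2.12) converges, $L$ is bounded, and so is $R$.

Suppose that it diverges, but that $R$ stays bounded along a sequence $q\to\infty$. Eq. (2.10) forces $z(u_0)\to\infty$, so $V$ is unbounded and $u_0\to\infty$. By Eq. (2.7), $u_V$ stays bounded. Hence $L\to\infty$, which contradicts Eq. (2.11).

For $n=0$, Eq. (2.10) gives $R^2\le q\le CR^2$ directly. For $0<n<2N$, Eq. (2.11) gives $R\asymp u_0^{1-n/2N}$. The lower bound on the integrand, applied on $[R/2,R]$, gives $R\le C\,u(R/2)^{1-n/2N}$, so $u(R/2)\asymp u_0$. Eq. (2.10) at $r=R/2$, together with Eq. (2.6), then yields

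$$
q\asymp R^2\,u_0^{\,n(2N-1)/2N}.
$$

Eliminating $u_0$ gives Eq. (2.13). ∎

Two observations follow:

♠ A potential that grows at most quartically satisfies Eq. (2.12) for every $N\ge2$. It never caps the core, whatever the size of its couplings.

♠ Flattening the potential, as in Ref. [5], speeds up the growth, but it is not required. For $N\ge3$, an unmodified quartic potential already gives a power law.

## 3 From the Criterion to Growth Laws

We now set $N=2$. Fluctuations $\psi$ about the background have the time-kinetic term $\frac12Z\dot\psi^2$. In terms of $\psi_Z\equiv\sqrt Z\,\psi$, their derivative interactions are governed by the blueshifted scale $\Lambda_B$ [4, 5], where

$$
Z\equiv a+p^2,\qquad\Lambda_B\equiv\sqrt Z\,\Lambda_* .
$$

Since $H\le\frac34Z^2$, Eq. (2.5) implies

$$
V(u)\le\tfrac34\Lambda_B^4\qquad\text{at every radius.} \tag{3.1}
$$

### 3.1 Massive K-essence

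We allow the mass to vary slightly with the field, so that the result also covers loop corrections.

**Theorem 2.** *Let $N=2$, and assume* (A1) *and* (A2). *Suppose that $m_-^2u\le V'(u)\le m_+^2u$ on $[0,u_0]$, with $m_+\le\frac43m_-$. Then, for every $q>0$,*

$$
R_V^2+\frac{m_-^3R_V^5}{60\sqrt6}\;\le\;q\;\le\;2R_V^2+\frac34m_+R_V^3+\frac15m_+^2R_V^4+\frac{\sqrt6}{220}m_+^3R_V^5. \tag{3.2}
$$

**Proof of the lower bound:** Let $\mu_\pm\equiv\sqrt{2/3}\,m_\pm$, so that $\mu_-u\le z\le\mu_+u$. Set $w\equiv\mu_-u$ and $\sigma\equiv\mu_-(R-r)$. By Eq. (2.6), $p^2\ge\max\{1,w-\frac13\}$, and therefore

$$
\sigma\le\int_0^w\frac{dt}{\sqrt{\max\{1,t-1/3\}}}=
\begin{cases}w,&w\le4/3,\\[2pt]2\sqrt{w-1/3}-2/3,&w\ge4/3.\end{cases}
$$

In both cases,

$$
\frac{\sigma^2}{4}\le\max\left\{\tfrac34w,\;w-\tfrac13\right\}\le\min\left\{p^2,\;\frac{3p^2w}{1+3p^2}\right\}. \tag{3.3}
$$

The last step uses $p\ge1$ and $w\le p^2+\frac13$. Eq. (2.4) can be rewritten as

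$$
-(r^2p^3)'=\frac{3r^2p^2}{a+3p^2}\left[V'-\tfrac12a'p^2+\frac{4ap}{3r}\right].
$$

By Eq. (3.3), the right-hand side is at least $\frac14m_-^2\mu_-\,r^2(R-r)^2$. Integrating over the core gives $q-R^2\ge m_-^2\mu_-R^5/120$, as claimed.

**Proof of the upper bound:** Now set $w\equiv\mu_+u$. Eq. (2.7) gives $w(R)\le\frac43\sqrt{5/3}<\frac74$, and Eq. (2.6) gives $p\le(R/r)^{2/3}\sqrt{w+9/4}$. Integrating inward from $R$,

$$
\sqrt{w+\tfrac94}\le2+\frac{\mu_+\tau}{2},\qquad\tau\equiv3R\left[1-\left(\frac rR\right)^{1/3}\right]. \tag{3.4}
$$

Thus $u\le7/(4\mu_+)+2\tau+\mu_+\tau^2/4$. Since $a'\le0$, Eq. (2.3) gives

$$
q\le2R^2+m_+^2\int_0^Rr^2u\,dr .
$$

The claim follows from $\int_0^Rr^2\tau\,dr=R^4/10$, $\int_0^Rr^2\tau^2dr=3R^5/55$ and $\frac7{12}\sqrt{3/2}<\frac34$. ∎

**Background:** Take $V=\frac12m^2u^2$ and restore the units. For $q\ll\Lambda_*^2/m^2$, Eq. (3.2) reproduces the massless law $R_V\asymp\ell_*\sqrt q$. For sufficiently large $qm^2/\Lambda_*^2$, it gives

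$$
\boxed{\,2.45\;\le\;R_V\left(\frac{m^3\Lambda_*^2}{q}\right)^{1/5}\le\;2.72\,} \tag{3.5}
$$

The core therefore extends arbitrarily far beyond the Compton wavelength.

A fifth root is easily mistaken for saturation. For $m=0.1\,\Lambda_*$ and $\mathcal E=10^8\Lambda_*$, Eq. (3.2) gives $20<mR_V<26$. This is consistent with the values of order 10 reported at such charges in Ref. [5].

The physical reason for the growth is contained in Eq. (3.3), which gives

$$
p\ge\frac{m(R-r)}{\sqrt6},\qquad\overline m\equiv\frac{m}{\sqrt Z}\le\frac{\sqrt6}{R-r}. \tag{3.6}
$$

The local Compton wavelength $1/\overline m$ is always at least a fixed fraction of the distance to the edge of the core, whatever the value of $m$.

**Perturbations:** In the rest of this subsection, $a=1$ or $a=(1+2u/v)^{-1}$ with $v>0$, and the constants $c$ and $C$ are pure numbers. In both cases, $a''=2a'^2/a$ and $|a'|/a\le1/u$. The quadratic Lagrangian is $\frac12\int Z\dot\psi^2-\frac12Q[\psi]$, with

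$$
Q[\psi]=\int d^3\mathbf r\left[a\left|\nabla\psi+\frac{a'}{a}\psi\nabla u\right|^2+p^2|\nabla\psi|^2+2(\nabla u\cdot\nabla\psi)^2+m^2\psi^2\right]. \tag{3.7}
$$

This form is positive, so there is no exponentially growing mode.

The lowest frequency is given by $\omega_0^2=\inf Q[\psi]/\int Z\psi^2$. On the shell $R/4\le r\le3R/4$, Eqs. (2.6), (3.4) and (3.6) give $p\asymp1+mR$. For $R/4\le r\le R/2$, it follows that $p/u\le C/R$.

Take $\psi$ to be a fixed smooth function of $r/R$ supported in $(\frac14,\frac12)$. Then $Q\le C(1+mR)^2R$ and $\int Z\psi^2\ge c(1+mR)^2R^3$, so

$$
\omega_0\le\frac{C}{R_V}\qquad\text{for all $m$ and $q$.} \tag{3.8}
$$

A large core thus has excitations far below the mass gap of the vacuum.

**Classicalization:** Let $M$ be the field energy, that is, the integral in Eq. (2.2), and suppose $mR\ge1$. In the core, we have $V\le\frac54p^4$ and $m(R-r)/\sqrt6\le p\le C\,mR\,(R/r)^{2/3}$. The core therefore contributes $\asymp m^4R^7$.

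The exterior contributes at most $CR^2/m$. To see this, compare the minimizer with a profile that falls linearly from $u_V\le C/m$ to zero over a distance $1/m$. Hence

$$
R_V\asymp\left(\frac{M}{m^4\Lambda_*^4}\right)^{1/7}. \tag{3.9}
$$

If the classicalon of mass $M$ is identified with the static configuration of that energy [2], its radius crosses over from $M^{1/3}$ to $M^{1/7}$ and keeps growing.

The background also varies slowly. Eqs. (2.4) and (3.6), with $u\ge R-r$ and $\mu_-u\le\frac43p^2$, give

$$
\frac{|p'|}{p}\le\frac2r+\frac{3}{2(R-r)} .
$$

The usual power counting [4, 15] then puts the loop parameter in the bulk of the core at $\alpha\sim(R\Lambda_B)^{-4}\sim1/(MR)$. This is the relation between coupling and occupation number expected of a classicalon [2], and it persists for $mR\gg1$.

In the surface layer, of thickness $1/m$, the same estimate gives $\alpha\sim(m/\Lambda_*)^4$. The little hierarchy $m\ll\Lambda_*$ advocated in Refs. [1, 5] is thus still needed to control this layer and the outgoing quanta. It is not needed for the core to exist or to grow.

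### 3.2 Quartic Potential

The quartic potential is the marginal case of Eq. (2.12). The next result covers both the symmetric and the broken vacuum.

**Theorem 3.** *Let $N=2$ and $a=1$. Let $V$ satisfy* (A1), *with $V=\frac{\lambda}{24}u^4+O(u^3)$ at large $u$. Then $u_0\asymp q^{1/3}$ and, as $q\to\infty$,*

$$
R_V=\frac{\ell_*}{3\kappa}\left[\ln q-\frac12\ln\ln q+O(1)\right],\qquad\kappa\equiv\left(\frac{\lambda}{18}\right)^{1/4}. \tag{3.10}
$$

**Proof:** By Theorem 1, we may assume $R>1$. All error terms below are uniform in $q$.

*(i) Leading slope.* Since $\Pi=p+p^3$ decreases, Eq. (2.5) gives $D\le2\Pi u/r$. At $r=R$, this reads $\frac54\le V(u_V)+4u_V/R$. Together with Eq. (2.7), it shows that $u_V\asymp1$.

In the core, the same inequality gives $p^4\le z^2+16p^3u/(3r)$, and hence $p\le\sqrt z+16u/(3r)$. Eq. (2.6) gives $p\ge\max\{1,\sqrt z-1\}$. As $\sqrt z=\kappa u+O(1)$, we obtain on $[1,R]$

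$$
p=\kappa u+O(u/r)+O(1),\qquad p\asymp u .
$$

In particular, $u(s)\le u(r)e^{-c(s-r)}$ for $1\le r\le s\le R$, and $\int_1^Rdr/u=O(1)$.

*(ii) First correction.* Insert $\Pi=\kappa^3u^3+O(u^3/s+u^2)$ into $D(r)=D(R)+\int_r^R2\Pi p\,ds/s$. By the exponential decay of $u$, replacing $1/s$ with $1/r$ costs $O(u^4/r^2)$. Therefore

$$
D=\frac{\kappa^3u^4}{2r}+O\!\left(\frac{u^4}{r^2}+u^3\right).
$$

Substituting this into $\frac34p^4=V+D-\frac12p^2$ gives

$$
\frac pu=\kappa+\frac1{6r}+O\!\left(\frac1{r^2}+\frac1u\right).
$$

Integrating over $[1,R]$, we find $\ln u(1)=\kappa R+\frac16\ln R+O(1)$.

*(iii) Relation to the charge.* Eq. (2.10) gives $q\ge p(1)^3\ge c\,u(1)^3$. Conversely, apply Eq. (2.9) with $b=1$ and $D(1)\le C\,u(1)^4$. It gives $p\le Cr^{-2/3}u$ for $r\le1$. Integrating yields $u_0\le C\,u(1)$, and the limit $r\to0$ yields $q\le Cu_0^3$.

Thus $u(1)\asymp u_0\asymp q^{1/3}$, and

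$$
\tfrac13\ln q=\kappa R+\tfrac16\ln R+O(1).
$$

Inverting this relation gives Eq. (3.10). ∎

The concern raised in Ref. [5] thus has a quantitative basis, since the growth is slow. It does not stop, however, for any value of $\lambda$.

### 3.3 Interaction with Matter

Consider a Yukawa coupling $y\,u\overline\Psi\Psi$, with $V=\frac12m^2u^2+\frac{\lambda}{24}u^4$. Ref. [5] estimates the correction to the fluctuation mass as

$$
\delta\overline m^2\sim\frac{y^4u^2}{16\pi^2Z}.
$$

On the massless profile, this grows as $r^2$. On the true solution, Eq. (3.1) gives $u^2\le\sqrt{18/\lambda}\,Z$. The same estimate is then bounded at every radius and for every charge:

$$
\delta\overline m^2\lesssim\frac{y^4}{16\pi^2}\sqrt{\frac{18}{\lambda}}\;\Lambda_*^2. \tag{3.11}
$$

Only the logarithm omitted from this estimate can grow. The fermion loop [16] shifts $\lambda$ by $-(3y^4/2\pi^2)\ln u^2$ plus a constant. Since $u_0\asymp q^{1/3}$, the shift at the center is about $-(y^4/\pi^2)\ln q$. It is a small correction as long as $\ln q\ll\pi^2\lambda/y^4$.

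At still larger charges, the potential turns over and (A1) fails. This is the ordinary vacuum instability of a Yukawa theory. The conformal-like coupling of Ref. [5] is one remedy. A larger bosonic loop is another, since $V\sim u^4\ln u$ still satisfies Eq. (2.12).

## 4 From K-essence to the Higgs Field

### 4.1 Model

In Ref. [6], the screener is a function of $|D_\mu\Phi|^2$, so it contains the gauge field. Inside the core, it produces a large four-photon coupling and a photon mass with $M_A/\Lambda_B\simeq3g\sqrt Z\,r/\ell_*\gg1$. Our bounds do not remove this obstruction for that screener.

We use instead the gauge singlet $\Phi^\dagger\Phi$, through which the Higgs field is also sourced in Ref. [1]. For a complex scalar or an $SU(2)$ doublet, define

$$
u\equiv\frac{\Phi^\dagger\Phi-v^2/2}{v},
$$

and consider

$$
\mathcal L=-\frac14F^2+|D_\mu\Phi|^2-\lambda_H\left(\Phi^\dagger\Phi-\frac{v^2}{2}\right)^2+\mathcal L_\Psi-\frac{(\partial^\mu u\,\partial_\mu u)^2}{4\Lambda_*^4}+4\pi q\,u\,\delta^{(3)}(\mathbf r). \tag{4.1}
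$$

Here $\mathcal L_\Psi$ contains ordinary fermion kinetic terms and Yukawa couplings. The screener is a gauge-invariant operator of dimension 12, with scale $\sqrt{v\Lambda_*}$. It involves only first derivatives, so the field equations are of second order. We make no claim of priority for the operator itself. Our result is that it supports a growing core.

### 4.2 Background

Write $\rho^2\equiv2\Phi^\dagger\Phi=v^2+2vu$. With vanishing gauge and fermion fields, Eq. (4.1) reduces to Eq. (2.1) with $N=2$ and

$$
a(u)=\frac{v^2}{\rho^2}=\frac1{1+2u/v},\qquad V=\frac12m_h^2u^2,\qquad m_h^2=2\lambda_Hv^2. \tag{4.2}
$$

The full Higgs potential is exactly a mass term for the screened variable. The logarithm of Theorem 3 is therefore replaced by a power law.

**Theorem 4.** *For all $\lambda_H,v,q>0$ and any gauge couplings, the model* (4.1) *has a radial solution that minimizes the energy among all static bosonic configurations without electric fields. Its profile $\rho(r)$ is unique, and its Vainshtein radius obeys Eq.* (3.2) *with $m_\pm=m_h$. At every point of the core, a particle of mass $M_i=g_i\rho$ satisfies*

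$$
\frac{M_i^2}{\Lambda_B^2}\le g_i^2\left(\frac{v^2}{\Lambda_*^2}+\sqrt{\frac{3}{\lambda_H}}\right). \tag{4.3}
$$

**Proof:** The magnetic energy is nonnegative, and the diamagnetic inequality [17] gives $|\mathbf D\Phi|^2\ge\frac12|\nabla\rho|^2$. All other terms depend only on $u$. The energy is therefore at least $E[u]$, with equality when the gauge field vanishes and $\Phi$ has a constant direction.

The functions (4.2) satisfy (A1) and (A2), with $V$ convex and $1/a$ affine. Section 2.2 then gives existence and uniqueness, and Theorem 2 applies.

Finally, Eq. (3.1) reads $\frac14\lambda_H(\rho^2-v^2)^2\le\frac34\Lambda_B^4$. Since $\Lambda_B\ge\Lambda_*$ in the core, Eq. (4.3) follows. ∎

The bound (4.3) depends on neither the position nor the charge. It is small whenever $g_i^4\ll\lambda_H$ and $g_iv\ll\Lambda_*$, which includes the usual weak-coupling regime $g_i^2\sim\lambda_H\ll1$. Eqs. (3.5)–(3.9) also hold, with $m=m_h$.

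### 4.3 Radiative Stability

**Interaction terms:** Take the Abelian model of Ref. [6] in unitary gauge, and let $\overline\rho(r)$ be the background. The gauge field enters only through $-\frac14F^2+\frac12g^2\rho^2A^2$, where, exactly,

$$
\rho^2=\overline\rho^{\,2}\left(1+\frac{\psi_Z}{f}\right),\qquad f\equiv\frac{\overline\rho^{\,2}\sqrt Z}{2v}. \tag{4.4}
$$

This has several consequences in the core, where $Z\ge1$ and $f\ge\overline\rho/2$:

♠ There is no tree-level four-photon vertex.

♠ The only photon vertex is $g^2vZ^{-1/2}\psi_ZA^2$, which is no larger than in the vacuum.

♠ The remaining vertices of $\psi_Z$, other than those of the screener, come from expanding in $\psi_Z/f$. Their scale $4\pi f$ exceeds $M_A$ by a factor of at least $2\pi/g$.

Together with Eq. (4.3), this removes both obstructions found in Ref. [6]. For a doublet, the Goldstone modes also interact as a sigma model with decay constant $\overline\rho$. Its scale $4\pi\overline\rho$ again lies above the gauge boson masses.

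**Effective potential:** Gauge bosons and fermions have the masses $M_i=g_i\rho$ of the renormalizable theory. Their one-loop potential [16] is therefore $B\rho^4\ln(\rho^2/v^2)$ plus a quadratic polynomial in $\rho^2$, where

$$
B=\frac1{64\pi^2}\sum_in_i\,g_i^4,
$$

with $n_i=3$ for a real vector and $n_i=-4$ for a Dirac fermion. We fix the counterterms so that $V$, $V'$ and $V''$ are unchanged at $u=0$. This gives

$$
V_{\rm eff}''(u)=m_h^2\left[1+\frac{4B}{\lambda_H}\ln\frac{\rho^2}{v^2}\right]. \tag{4.5}
$$

Our theorems apply directly to this potential:

♠ For $B\ge0$, which includes the Abelian Higgs model, $V_{\rm eff}$ is convex and grows at most as $u^2\ln u$. The solution exists and is unique for every $q$, and $R_V\to\infty$ by Theorem 1.

♠ For either sign of $B$, let $\epsilon\equiv(4|B|/\lambda_H)\ln[\rho^2(0)/v^2]$. While $\epsilon\le2/5$, Theorem 2 holds with $m_\pm^2$ differing from $m_h^2$ by at most $\epsilon\,m_h^2$. Since $\rho^2(0)\asymp q^{2/5}$, the parameter $\epsilon$ grows only as $\ln q$.

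For $B<0$, the solution is constructed by holding $V_{\rm eff}''$ constant above the field value at which $\epsilon=2/5$. This does not affect a profile that stays below that value. The solution is then only a local minimum of the unmodified energy, like the vacuum itself.

We have not computed the derivative terms of the effective action, or the loops of $\psi$. By power counting, the former are suppressed by $1/16\pi^2$ and by gradients of the background, and the latter by the parameter $\alpha$ of Section 3.1.

## 5 Conclusion and Outlook

In Section 2, we obtained a necessary and sufficient condition for the Vainshtein core to grow without bound in the presence of an increasing potential. In Section 3, we found that a mass term gives $R_V\propto q^{1/5}$ and a quartic term gives $R_V\propto\ln q$. These laws replace the saturation and the chameleon requirement proposed in Ref. [5]. In Section 4, we gave a gauged Higgs model with a renormalizable potential and a power-law core, which avoids the strong-coupling obstructions of Ref. [6].

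Theorems 1–4 and Eqs. (3.6)–(3.9) are exact statements about the classical theory. Eq. (4.5) is a one-loop result, and our other statements about quantum corrections rest on power counting. Several questions remain open:

♠ We have treated external static sources. Whether such cores form in collisions, and unitarize them, is not established. A geometric cross section based on Eq. (3.9) would exceed the Froissart bound [18], so it would require some of the assumptions behind that bound to fail.

♠ The screener has the sign that violates standard positivity bounds and allows superluminal propagation [19]. Our models share these features with those of Refs. [5, 6], along with the loss of hyperbolicity at large timelike gradients.

♠ In the Standard Model, the top quark makes $B$ negative, with $4|B|/\lambda_H\approx0.14$. A realistic electroweak application therefore needs a resummation of the logarithm in Eq. (4.5), and its range of charges will be limited by vacuum stability.

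## References

[1] G. Dvali, G.F. Giudice, C. Gomez and A. Kehagias, *UV-completion by classicalization*, JHEP **08** (2011) 108 [arXiv:1010.1415].

[2] G. Dvali, A. Franca and C. Gomez, *Road Signs for UV-Completion*, arXiv:1204.6388.

[3] A.I. Vainshtein, *To the problem of nonvanishing gravitation mass*, Phys. Lett. B **39** (1972) 393.

[4] A. Nicolis and R. Rattazzi, *Classical and quantum consistency of the DGP model*, JHEP **06** (2004) 059 [hep-th/0404159].

[5] F. Nortier, *Light Scalars in Light of UV/IR Mixing: Classicalization via Synergy between Vainshtein & Chameleon Screenings*, arXiv:2511.01739.

[6] E. Berteaux and F. Nortier, *Fate of Vainshtein Screening for UV/IR Mixing with a $P(X)$ Higgs Classicalizer*, arXiv:2611.30764.

[7] G. Dvali and C. Gomez, *Ultra-high energy probes of classicalization*, JCAP **07** (2012) 015 [arXiv:1205.2540].

[8] S. Sirera, T. Baker, C. Burrage, J. Hallam and K. Naidoo, *The Symbiosis of Vainshtein and Chameleon Screening*, arXiv:2610.36166.

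[9] J.B. Keller, *On solutions of $\Delta u=f(u)$*, Commun. Pure Appl. Math. **10** (1957) 503.

[10] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. **7** (1957) 1641.

[11] Y. Naito and H. Usami, *Entire solutions of the inequality $\mathrm{div}(A(|Du|)Du)\ge f(u)$*, Math. Z. **225** (1997) 167.

[12] P. Pucci and J. Serrin, *The Maximum Principle*, Birkhäuser (2007).

[13] A. Friedman and L. Véron, *Singular solutions of some quasilinear elliptic equations*, Arch. Rational Mech. Anal. **96** (1986) 359.

[14] J.-G. Liu and J. Wang, *On the best constant for Gagliardo-Nirenberg interpolation inequalities*, arXiv:1712.10208.

[15] C. de Rham and R.H. Ribeiro, *Riding on irrelevant operators*, JCAP **11** (2014) 016 [arXiv:1405.5213].

[16] S. Coleman and E. Weinberg, *Radiative corrections as the origin of spontaneous symmetry breaking*, Phys. Rev. D **7** (1973) 1888.

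[17] E.H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society (2001).

[18] M. Froissart, *Asymptotic behavior and subtractions in the Mandelstam representation*, Phys. Rev. **123** (1961) 1053.

[19] A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, *Causality, analyticity and an IR obstruction to UV completion*, JHEP **10** (2006) 014 [hep-th/0602178].
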